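\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\id}{1\!\!1}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\bB}{\mathbb{B}}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\huge The Fate of Meta-Stable Susy Breaking\\[3mm] with Gauged Flavour}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm

\centerline{\bf Abstract}
\vskip .3cm

We study the ISS model with gauged diagonal flavour group and extra
fundamentals, whose meta-stability was left open by F\"orste. The
question is decided at one loop, and we treat arbitrary ratios of the
flavour coupling $g_f$ to the Yukawa coupling $h$. If the extra fields
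are light, the ISS point is a saddle. They condense with rank
$N_f-N_c$ and lead to a new susy breaking vacuum. For every $g_f/h$
this vacuum is locally stable once their mass lies below an explicit
bound. For $g_f^2<h^2/2$ a susy breaking vacuum exists whatever their
non zero mass is, whereas for $g_f^2>h^2/2$ the one loop potential is
unbounded from below. If the extra fields are heavy and $g_f\geq h$,
it has no minimum at all.

\newpage

\section{Introduction}

Massive supersymmetric QCD in the free magnetic range has long lived
vacua with broken supersymmetry \cite{ISS}. In the magnetic
description susy is broken classically by a rank condition, and the
flat directions are lifted at one loop. Applications usually require
some of the flavour symmetry to be gauged, and one has to ask whether
the vacuum survives. In quiver models the question is commonly avoided
by tuning the flavour coupling to be negligible (see e.g.\
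\cite{Amariti}).

F\"orste \cite{Forste} gauged the whole diagonal flavour group and
added light fundamentals $\rho$, $\tilde\rho$ to keep its coupling
small in the infrared. He expected their masses to arise at two loops,
and left meta-stability open. It has since been understood that a
broken vector multiplet is split already at tree level when a charged
field has an F-term. Intriligator and Sudano \cite{IS} showed that
such gauge messengers generate scalar mass squareds at one loop, which
are typically negative (see also \cite{BK}). This was applied to
gauged flavour in \cite{BMW}, and to ISS models with a gauged $SU(3)$
in \cite{AM}. These results imply that light $\rho$ fields are
tachyonic at the ISS point. They do not tell us where the fields go,
or whether the other pseudo moduli are stable there.

In this note we answer these questions. We derive the one loop
potential on the whole manifold of classical vacua, to all orders in
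the F-term and for any ratios of the couplings. We find the vacuum in
which $\rho$ and $\tilde\rho$ have condensed, and show that it is
stable against all fluctuations if their mass is small. This is the
regime of \cite{Forste}. We also show that $g_f^2=h^2/2$ is the
threshold for the potential to be bounded from below. The competition
between gauge and Yukawa couplings at large fields is familiar from
the inverted hierarchy \cite{Witten} and from later studies of pseudo
moduli \cite{DM,ISS2,Survey}. What is needed here is a bound which
holds in all directions of field space at once.

Section two recalls the model and lists its classical vacua, and
section three contains the one loop potential. In section four we find
the condensate, and in section five we examine its stability. Section
six deals with large fields. The supersymmetric vacua and the life
time are discussed in section seven, after which we conclude.

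\section{The Gauged ISS Model}

The microscopic theory of \cite{Forste} has gauge group
$SU(N_c)\times SU(N_f)$, bifundamentals $Q$, $\tilde Q$, and $k$ pairs
$\rho$, $\tilde\rho$ of $SU(N_f)$ fundamentals and anti-fundamentals.
Its superpotential is $m\Tr Q\tilde Q+\sigma\Tr\tilde\rho\rho$, with
$\sigma\neq0$, and
\begin{equation}\label{range}
N_c+1\leq N_f<\tfrac32N_c,\qquad N_f+N_c<k<3N_f-N_c .
\end{equation}
Dualising colour \cite{Seiberg} gives an infrared free
$SU(N)\times SU(N_f)$ theory, $N=N_f-N_c<N_c/2$, with
\begin{equation}
W=h\Tr\tilde\varphi\Phi\varphi-h\mu^2\Tr\Phi+\sigma\Tr\tilde\rho\rho .
\end{equation}
We take $\varphi$ to be an $N_f\times N$ and $\rho$ an $N_f\times k$
matrix. The kinetic terms are canonical, and $h,\mu>0$. As in
\cite{ISS}, corrections suppressed by the colour scale $\Lambda_c$ are
neglected.

We expand in loops at fixed ratios of $h$ and the two gauge couplings,
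and count $|\sigma|^2$ as a one loop quantity. The parameters of the
problem are then
\begin{equation}
G=\frac{g_f^2}{h^2},\qquad s=\frac{16\pi^2|\sigma|^2}{h^4\mu^2}.
\end{equation}
In \cite{Forste} the quantum masses are taken to dominate over
$\sigma$, which is the case of small $s$. From now on fields are
measured in units of $\mu$ and masses in units of $h\mu$.

At tree level we may set $\sigma=0$. Since $\varphi\tilde\varphi$ has
rank at most $N$, the potential is at least $V_0=N_ch^2\mu^4$. Equality
requires $\varphi\tilde\varphi$ to be an orthogonal projector of rank
$N$, $\Phi\varphi=\tilde\varphi\Phi=0$, and vanishing D-terms. Up to
symmetries the colour D-term leaves
\begin{equation}\label{vac}
\varphi=\begin{pmatrix}a\id_N\\0\end{pmatrix},\quad
\tilde\varphi=\left(b\id_N,\,0\right),\quad
\Phi=\begin{pmatrix}0&0\\0&X\end{pmatrix},\quad
a=e^{\theta},\ b=e^{-\theta},
\end{equation}
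with $\theta$ real and $X$ an $N_c\times N_c$ matrix. The flavour
D-term imposes
\begin{equation}\label{dflat}
\mathrm{diag}\left((a^2-b^2)\id_N,\,[X,X^\dagger]\right)
+\rho\rho^\dagger-\tilde\rho^\dagger\tilde\rho\ \propto\ \id_{N_f}.
\end{equation}
We write
\begin{equation}
c=\cosh2\theta,\qquad
H=\rho\rho^\dagger+\tilde\rho^\dagger\tilde\rho
=\begin{pmatrix}H_{11}&H_{12}\\H_{21}&H_{22}\end{pmatrix},
\end{equation}
where $H_{11}$ is an $N\times N$ block. The traces of the two diagonal
blocks of (\ref{dflat}) give
\begin{equation}\label{cbound}
|a^2-b^2|\leq\Tr H,\qquad c\leq1+\Tr H .
\end{equation}
At $X=\theta=0$ every $H\geq0$ occurs, since $k>N_f$. The ISS point is
$X=\theta=H=0$.

On this manifold the potential to one loop order takes the form
\begin{equation}\label{Veff}
V=V_0+\frac{h^4\mu^4}{16\pi^2}\,\cV,\qquad \cV=s\Tr H+U(X,\theta,H),
\end{equation}
where $U$ is the Coleman--Weinberg potential \cite{CW} at $\sigma=0$.
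Suppose that $\cV$ has a compact set of minima and is strictly larger
on the boundary of a neighbourhood of this set. At weak coupling,
higher orders cannot close this gap, and a local minimum of the full
potential remains inside. This is what we mean by a susy breaking
vacuum.

\section{One Loop with Flavour Taking Part}

We express $U$ through determinants in the adjoint representation, in
the spirit of \cite{IS,IS2}. Let $z$ be the vector of all chiral
fields, $\sm_{ij}=W_{ij}$ and $\mathsf f_{ij}=W_{ijl}\overline W_l$.
Let $\omega$ be the matrix with columns $\sqrt2g_AT^Az$, where $A$ runs
over colour and flavour and $\Tr T^AT^B=\frac12\delta^{AB}$. The vector
mass matrix $\cM=\omega^\dagger\omega$ is real by D-flatness, and
depends on $\rho$, $\tilde\rho$ only through $H$. The fermion mass
matrix is
$\left(\begin{smallmatrix}\sm&\bar\omega\\\omega^\dagger&0\end{smallmatrix}\right)$.
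The scalar mass matrix is $\bB+\Omega_+\Omega_+^\dagger$, with
\begin{equation}
\bB=\begin{pmatrix}\sm^\dagger\sm&\mathsf f^\dagger\\
\mathsf f&\sm\sm^\dagger\end{pmatrix}\geq0,\qquad
\Omega_\pm=\frac1{\sqrt2}\begin{pmatrix}\omega\\\pm\bar\omega\end{pmatrix}.
\end{equation}
We call $\bB_0$ the block diagonal part of $\bB$. Goldstone's theorem
says that $\bB\Omega_-=0$, and hence $\bB\Omega_+=2\bB_0\Omega_+$.

Let $t$ be the Euclidean momentum squared, $\Gamma=(t+\cM)^{-1}$, and
\begin{equation}\label{defs}
\Sigma=\omega^\dagger\frac{\sm^\dagger\sm}{t+\sm^\dagger\sm}\,\omega,\qquad
B=\omega^T\sm\frac1{t+\sm^\dagger\sm}\,\omega,\qquad
\Sigma_0=\Omega_+^\dagger\frac{\bB}{t+\bB}\,\Omega_+ .
\end{equation}
We take Schur complements with respect to the chiral fields in the
scalar and fermion determinants. In Landau gauge $\log\det(t+\cM)$ then
appears with the coefficients $\frac12$, $-2$ and $\frac32$ from
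scalars, fermions and vectors, and cancels. Dropping powers of $t$, we
are left with $U=\int_0^\infty t\,dt\,I$, where
\begin{equation}\label{master}
I=\frac12\log\frac{\det(t+\bB)}{\det(t+\bB_0)}
+\frac12\log\det(1-\Gamma\Sigma_0)
-\log\det\begin{pmatrix}1-\Gamma\Sigma&-\sqrt t\,\Gamma B^\dagger\\
\sqrt t\,\Gamma B&1-\Gamma\bar\Sigma\end{pmatrix}.
\end{equation}

By gauge invariance of $W$, the matrix $\sm\omega$ is the gauge
variation of the F-terms. These are proportional to
$\mathrm{diag}(0,\id_{N_c})$. Thus (\ref{defs}) vanishes on the
subalgebra $\fk$ of colour and block diagonal flavour generators. This
is why gauging colour has no effect in \cite{ISS}. It does not vanish
on the space $\fp=\fp_+\oplus\fp_-$ of lower left and upper right
flavour blocks, so the cancellation assumed in \cite{Forste} does not
take place.

Denote the lower left fluctuations of $\varphi$, $\Phi$ by $\xi$, $Z$,
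and the upper right ones of $\tilde\varphi$, $\Phi$ by $\tilde\xi$,
$\tilde Z$. They appear in $W$ as
$\Tr[\tilde\xi(X\xi+aZ)+b\tilde Z\xi]$, and $\mathsf f$ gives the term
$-\Tr\tilde\xi\xi+\mathrm{c.c.}$ in the potential. For
$\epsilon\in\fp_+$ and $\tilde\epsilon\in\fp_-$, the map $\omega$ gives
$(\xi,Z)=\sqrt G(a\epsilon,-X\epsilon)$ and
$(\tilde\xi,\tilde Z)=\sqrt G(-b\tilde\epsilon,\tilde\epsilon X)$.
With
\begin{equation}
\Delta(w)=t(t+w+2c)+1
\end{equation}
we obtain, by inverting two by two block matrices,
\begin{equation}\label{SB}
\Sigma|_{\fp_+}=G\,\frac{t+a^2+X^\dagger X}{\Delta(X^\dagger X)},\quad
\Sigma|_{\fp_-}=G\,\frac{t+b^2+XX^\dagger}{\Delta(XX^\dagger)},\quad
B=GX\,\frac{t+2c+X^\dagger X}{\Delta(X^\dagger X)} .
\end{equation}
Here $B$ pairs $\fp_+$ with $\fp_-$. The first term of (\ref{master})
equals
\begin{equation}\label{chiral}
N\log\det(1-A\tilde A),\qquad A=\frac{t+a^2}{\Delta(X^\dagger X)},\quad
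\tilde A=\frac{t+b^2}{\Delta(XX^\dagger)} .
\end{equation}
At large $t$ we have $\Sigma\sim G/t$ and $\Sigma_0\sim2G/t$ on $\fp$,
so that
\begin{equation}\label{UV}
I=(2G-1)NN_c/t^2+O(t^{-3}).
\end{equation}
The divergence of $U$ is therefore field independent, and we subtract
it.

If $X$ and $H$ are diagonal, with entries $x_i$ and $(r_\alpha,r'_i)$,
then $I$ is a sum of terms $I_1$ labelled by $\alpha\leq N$ and
$i\leq N_c$. Each depends on $c$, on $w=|x_i|^2$, and on
\begin{equation}\label{eta}
\eta=\frac G{t+M},\qquad M=G\left(c+w+\frac{r_\alpha+r_i'}2\right),
\end{equation}
where $M$ is the mass squared of the corresponding vector. We need two
cases.

For $w=0$, the matrix $\bB$ acts on $(\xi,\tilde\xi^\dagger)$ as
$\left(\begin{smallmatrix}b^2&-1\\-1&a^2\end{smallmatrix}\right)$, and
$\Omega_+=\sqrt{G/2}\,(a,-b)$. This gives $\Sigma_0=2G/(t+2c)$ and
\begin{equation}\label{Ic}
I_1=\log\frac{t\,(t^2+2ct+1)(t+2c-2\eta)}
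{\left[(t-\eta)^2+2c(t-\eta)+1\right]^2}\qquad(w=0).
\end{equation}
For $c=1$ we may take $x_i=x$ real. Then $\Omega_+=\sqrt G\,(1,-x)$
lies in the span of $\xi-\tilde\xi^\dagger$ and $Z-\tilde Z^\dagger$,
on which $\bB$ is
$\left(\begin{smallmatrix}w+2&x\\x&1\end{smallmatrix}\right)$. With
$n=t+1+w$ this gives $\Sigma_0=2Gn/(\Delta+t+1)$ and
\begin{equation}\label{Iw}
I_1=\log\frac{t\,n\,(\Delta+t+1-2\eta n)}
{\left[\Delta-2\eta n+\eta^2\left((1+w)^2+tw\right)\right]^2}\qquad(c=1).
\end{equation}

\section{Where Do the Fundamentals Go?}

We first minimise over all $H$ at $X=\theta=0$. With the abbreviations
\begin{equation}
u=t+1,\qquad P=u-\eta,\qquad R=u+1-2\eta,
\end{equation}
both (\ref{Ic}) and (\ref{Iw}) reduce to $f(\eta)=\log(tu^2R/P^4)$. For
$0<\eta<1$ we have $R>P>0$. Therefore
\begin{equation}
J=f'(\eta)=\frac4P-\frac2R
\end{equation}
is positive and increases with $\eta$. The function
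$v(M)=\int t\,dt\,f$ is thus decreasing and strictly convex, with
\begin{equation}\label{cD}
-v'(M)=\cD(M)=G\int_0^\infty\frac{tJ\,dt}{(t+M)^2}.
\end{equation}
Since $tJ\to2$ at large $t$, and $tJ\geq2t/u\geq1$ for $t\geq1$, we
have
\begin{equation}\label{Dbound}
\cD(M)\sim\frac{2G}M\quad(M\to\infty),\qquad \cD(M)\geq\frac G{1+M}.
\end{equation}
At the end point $M=G$ the integral is elementary,
\begin{equation}
\cD(G)=G\,\ell(G),\qquad \ell(G)=\log\frac{(1+G)^4}{G^3(2+G)} .
\end{equation}

Now let $H$ be arbitrary, and let $r_\alpha$, $r_i'$ be the eigenvalues
of $H_{11}$, $H_{22}$. At $X=\theta=0$, $B$ vanishes and $\Sigma$,
$\Sigma_0$ are multiples of the identity on $\fp$. Hence
$I=\frac12\Tr f(G\Gamma_\fp)$, where the $\fp$ block of $\Gamma$ is
given by
\begin{equation}\label{schur}
\Gamma_\fp^{-1}=t+\cM_\fp-\cM_{\fp\fk}(t+\cM_\fk)^{-1}\cM_{\fk\fp}.
\end{equation}
The eigenvalues of $\cM_\fp$ are the numbers $M_{\alpha i}$ of
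(\ref{eta}), each occurring twice. The matrix $\cM_{\fp\fk}$ is linear
in $H_{12}$. Omitting the last term of (\ref{schur}) can only lower the
eigenvalues of $\Gamma_\fp$, and $f$ is increasing. It follows that
\begin{equation}\label{Hbound}
\cV(0,0,H)\geq\sum_{\alpha,i}\left[v(M_{\alpha i})
+\frac s{N_c}(r_\alpha+r_i')\right]+s\left(1-\frac N{N_c}\right)\Tr H_{22},
\end{equation}
with equality if $H_{12}=0$.

All brackets in (\ref{Hbound}) are the same strictly convex function of
$r_\alpha+r_i'\geq0$, and the last term is positive unless $H_{22}=0$.
Positivity of $H$ then also forces $H_{12}=0$. So the minimum is unique
and is attained at
\begin{equation}\label{cond}
H=\mathrm{diag}(r\id_N,0).
\end{equation}
We have $r=0$ if $s\geq s_*$, where
\begin{equation}\label{sstar}
s_*=\tfrac12N_cG^2\ell(G).
\end{equation}
For $s<s_*$, $r$ is the unique positive solution of
\begin{equation}\label{gap}
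s=\tfrac12N_cG\,\cD(M),\qquad M=G\left(1+\tfrac r2\right).
\end{equation}

At the ISS point the upper $N$ components of $\rho$ and $\tilde\rho$
have mass squared
\begin{equation}
\frac{h^4\mu^2}{16\pi^2}(s-s_*)=|\sigma|^2-\frac{N_cg_f^4\mu^2}{32\pi^2}
\log\frac{(g_f^2+h^2)^4}{g_f^6(g_f^2+2h^2)} .
\end{equation}
The loop term is an instance of equation (2.37) of \cite{IS}. It is the
vector, fermion and scalar mass squareds $g_f^2\mu^2$,
$(g_f^2+h^2)\mu^2$ and $(g_f^2+2h^2)\mu^2$ that enter there. This
provides a check of our normalisations.

Below $s_*$ the condensate turns on continuously and has rank $N$. By
(\ref{dflat}), $\rho\rho^\dagger=\tilde\rho^\dagger\tilde\rho=H/2$. For
small $s$, restoring units,
\begin{equation}\label{vev}
\rho\rho^\dagger=\tilde\rho^\dagger\tilde\rho\simeq
\frac{N_c\,g_f^2h^2\mu^4}{16\pi^2|\sigma|^2}\,\mathrm{diag}(\id_N,0).
\end{equation}
The unbroken gauge group is $SU(N_c)\subset SU(N_f)$. The
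configurations with this $H$ form a compact orbit of $U(k)\times U(k)$,
which is a symmetry of (\ref{Veff}). Higher orders in $\sigma$ select a
position on the orbit, but by compactness they cannot cause an
instability.

\section{Meta-Stable Susy Breaking with Condensed Flavour}

It remains to include fluctuations of $X$ and $\theta$ around
(\ref{cond}). For $r>0$ we measure the distance from the orbit by
\begin{equation}
\delta^2=\Tr X^\dagger X+\theta^2+\Tr(H_{11}-r)^2+\Tr H_{22}.
\end{equation}
For $r=0$ we take $\delta^2=\Tr X^\dagger X+\Tr H$, and then
$\theta=O(\delta^2)$ by (\ref{cbound}). If $s\neq s_*$, (\ref{Hbound})
shows that $\cV(0,0,H)$ exceeds its minimum by at least a constant
times the $H$ dependent part of $\delta^2$.

Massless modes do not obstruct an expansion to second order. Indeed,
$I$ is a finite sum of logarithms of $t$ plus a bounded non negative
mass squared. The region $t<\delta^{3/2}$ therefore contributes
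$O(\delta^3\log\delta)$ to $U$. For larger $t$ we can Taylor expand.
Because $|H_{12}|^2\leq\Tr H_{11}\Tr H_{22}$, the last term of
(\ref{schur}) is $O(\delta^2/t)$. To order $\delta^2$ it enters only
linearly, and in the same way as at $X=\theta=0$.

For block diagonal $H$, the function $U$ is invariant under
$X\to e^{i\beta}X$, and at $X=0$ it is even in $\theta$. So there are no
terms linear in $X$ or $\theta$, and these fields mix neither with each
other nor with $H$. The unbroken $SU(N_c)$ allows $\Tr X^\dagger X$ and
$|\Tr X|^2$. The latter is absent, since for diagonal $X$ the potential
is a sum over eigenvalues. We arrive at
\begin{equation}\label{hess}
\cV(X,\theta,H)=\cV(0,0,H)+NF\,\Tr X^\dagger X+2NN_cF_\theta\,\theta^2+o(\delta^2),
\end{equation}
where the $\theta^2$ term is to be omitted if $r=0$.

The coefficients are $F(M,G)=\int t\,dt\,S$ and
$F_\theta=\int t\,dt\,S_\theta$, where $S$ and $S_\theta$ are the
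derivatives of $I_1$ with respect to $w$ and $c$ at fixed $H$. From
(\ref{eta}), $\partial_w\eta=\partial_c\eta=-\eta^2$. Then (\ref{Iw})
and (\ref{Ic}) give
\begin{align}
S&=\frac1u+\frac{t-2\eta}{uR}-\frac{2\left[t-2\eta+(t+2)\eta^2\right]}{P^2}-\eta^2J,
\label{S}\\
S_\theta&=\frac{2t}{u^2}+\frac2R-\frac{4(t-\eta)}{P^2}-\eta^2J .
\end{align}
Their difference is
\begin{equation}
S_\theta-S=\frac{2\eta\left[2u(1-\eta)^2+\eta R\,(u^3+u^2+u-1)\right]}{u^2RP^2}>0 .
\end{equation}
Hence $F_\theta>F$, and stability is decided by $F$ alone. For
$s\neq s_*$, the configuration (\ref{cond}) is a susy breaking vacuum
if $F>0$. It is unstable along the flat direction $X\propto\id$ if
$F<0$.

To determine the sign of $F$ we put (\ref{S}) over a common
denominator, and also into partial fractions in $\eta$,
\begin{align}
S&=\frac{2\left[u-2u^2(u+2)\eta^2+2(3u^2+2u-1)\eta^3-3u\eta^4\right]}{uRP^2}
\label{S1}\\
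&=3\eta+\frac2u+\frac{3u-5}2
+t\left[\frac{u^2+3u+4}{2uR}+\frac4P-\frac{2(u+1)^2}{P^2}\right].\label{S2}
\end{align}
For $0\leq\eta<1$ the last two terms in the numerator of (\ref{S1})
have a non negative sum, so
\begin{equation}\label{Slow}
S\geq\frac{2\left[1-2u(u+2)\eta^2\right]}{RP^2}.
\end{equation}
From (\ref{S2}) and $P\leq R$, $P\leq u$ we see that $S$ is concave in
$\eta$,
\begin{equation}\label{concave}
\partial_\eta^2S=t\left[\frac{4(u^2+3u+4)}{uR^3}+\frac8{P^3}-\frac{12(u+1)^2}{P^4}\right]
\leq-\frac{4t}{P^3}\left(2u+1-\frac1u\right)\leq0 .
\end{equation}

We begin with light fundamentals and arbitrary $G$. Since
$\eta\leq G/M$, we have
\begin{equation}
(1-G/M)^3\,u^2(u+1)\leq RP^2\leq u^2(u+1).
\end{equation}
We insert this into (\ref{Slow}) and use $t(u+2)\leq u(u+1)$ and
$\int\eta^2dt=G^2/M$. For $M>3G$ the result is
\begin{equation}\label{Flow}
F\geq\int_0^\infty\frac{2t\,dt}{u^2(u+1)}-\frac{4G^2}{M(1-G/M)^3}
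\geq2(\log4-1)-\frac{4G^2}{M-3G}.
\end{equation}
The first term is the value found in \cite{ISS}. It exceeds $2/3$, and
so $F>0$ for $M\geq3G+6G^2$. By (\ref{gap}) and (\ref{Dbound}) this is
guaranteed if $s\leq N_cG^2/(2+6G+12G^2)$, that is if
\begin{equation}\label{main}
|\sigma|^2\leq\frac{N_c}{32\pi^2}\,
\frac{g_f^4h^4\mu^2}{h^4+3g_f^2h^2+6g_f^4}.
\end{equation}
This is our main result. {\em For any ratios of the couplings, if
$\sigma$ satisfies (\ref{main}), the ISS point is unstable and the
condensate (\ref{cond}), (\ref{gap}) is a locally stable susy breaking
vacuum.} The condensate makes the vectors in $\fp$ heavy, and thereby
switches off their destabilising effect on $X$.

Next we turn to the ISS point, $M=G$. Here
\begin{equation}
S=\frac{4G}{(1+G)(t+1)}+\frac{2-G+G^2}{(1+G)(t+2+G)}+\frac{3G}{t+G}
-\frac{4G}{t+1+G}-\frac{2(t+2G)^2}{t(t+1+G)^2},
\end{equation}
and integration yields
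\begin{equation}\label{F0}
F(G,G)=F_1(G)-G^2\ell(G),\qquad
F_1=\frac{4\log(2+G)-2(1-G)^2}{1+G}-4\log(1+G).
\end{equation}
This function changes sign exactly once. To see it, note that
$-G^2\ell'=2-4/[(1+G)(2+G)]$ increases to $2$, while $\ell(\infty)=0$.
It follows that $G\ell$ is increasing and smaller than $2$. Moreover,
\begin{equation}
(1+G)^2F_1'=6-\frac4{2+G}-4\log(2+G)-8G-2G^2
\end{equation}
is decreasing, and is negative at $G=\frac16$. So $F(G,G)$ decreases
strictly for $G\geq\frac16$. For $G\leq\frac16$ it is positive, because
$F_1\geq\min\{F_1(0),F_1(\frac16)\}>0.7$ and $G^2\ell<\frac13$. At
$G=0.43$ and $G=0.44$, (\ref{F0}) takes the values $0.030$ and
$-0.003$. Its zero $G_*$ thus satisfies
\begin{equation}
0.43<G_*<0.44 .
\end{equation}
The ISS point is a vacuum if $s>s_*$ and $G<G_*$, and it is unstable if
$s<s_*$ or $G>G_*$.

Finally, we show that for $G\leq\frac12$ stability cannot be lost as
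the condensate grows. Since $G\,\partial_M\eta=-\eta^2$, concavity
gives
\begin{equation}\label{mono}
F+G\,\partial_MF=\int_0^\infty t\,dt\left(S-\eta^2\partial_\eta S\right)
\geq\int_0^\infty t\,dt\;S\big|_{\eta\to\zeta},\qquad\zeta=\eta(1-\eta).
\end{equation}
By (\ref{Slow}) the last integrand is positive if
$2(t+1)(t+3)\zeta^2<1$. For $t\leq\frac12$ this follows from
$\zeta\leq\frac14$. For $t\geq\frac12$ we have
$\eta\leq1/(2t+1)\leq\frac12$, hence $\zeta\leq2t/(2t+1)^2$, and it
follows from $8t^2(t+1)(t+3)<(2t+1)^4$. Thus $e^{M/G}F$ increases
strictly with $M$.

In particular, for $G\leq G_*$ the condensate is stable in the whole
range $0<s<s_*$. For $G_*<G\leq\frac12$ it is stable below a single
threshold in $s$ and unstable above it.

\section{Is the Potential Bounded from Below?}

We now allow all fields to be large, without assuming that $X$ is
normal or that $H$ is block diagonal. Let $w_i$ be the eigenvalues of
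$X^\dagger X$, and let $C$ denote field independent constants. We shall
derive
\begin{equation}\label{global}
U\geq N(1-2G)\sum_{i=1}^{N_c}\log(1+w_i)-2GNN_c\log(1+\Tr H)-C .
\end{equation}

The function $\phi(x)=x/(t+x)$ is operator concave on non negative
matrices \cite{Bhatia}. The matrix $2\bB_0-\bB$ is obtained from $\bB$
by conjugation with $\mathrm{diag}(1,-1)$. It is therefore non negative
and annihilates $\Omega_+$. Sandwiching
$\phi(\bB)+\phi(2\bB_0-\bB)\leq2\phi(\bB_0)$ with $\Omega_+$ gives
\begin{equation}\label{opineq}
\Sigma_0\leq\Sigma+\bar\Sigma .
\end{equation}
From (\ref{defs}) we have $0\leq\Sigma,\Sigma_0\leq\cM$, and from
(\ref{SB}) $\Sigma\leq G/t$. Consequently the eigenvalues of
$A\tilde A$, $\Gamma\Sigma$ and $\Gamma\Sigma_0$ are non negative and at
most
\begin{equation}\label{eig}
\frac1{(t+1)^2},\qquad\frac G{t^2+G},\qquad\frac{2G}{t^2+2G},
\end{equation}
respectively. For each of these matrices $Y$, both
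$\log\det(1-Y)+\Tr Y$ and $\Tr Y^2$ are then uniformly $O(t^{-4})$ at
large $t$ and $O(\log t)$ at small $t$. Their contributions to $U$ are
bounded.

For the first term of (\ref{master}), the Cauchy--Schwarz inequality
gives
\begin{equation}
\Tr A\tilde A\leq\sum_i\frac{\Delta(0)}{\Delta(w_i)^2}\leq\sum_i\frac1{t(t+w_i+2)} .
\end{equation}
For the second, (\ref{opineq}) and the reality of $\Gamma$ give
$\Tr\Gamma\Sigma_0\leq2\Tr\Gamma\Sigma$. In the third we conjugate with
$\Gamma^{1/2}$, which makes the diagonal part Hermitian and the off
diagonal part anti-Hermitian. The inequality
$\log|\det Y|\leq\frac12\Tr(Y^\dagger Y-1)$ then bounds the fermionic
logarithm from above by
\begin{equation}
-2\Tr\Gamma\Sigma+\Tr(\Gamma\Sigma)^2+t\Tr\Gamma B^\dagger\Gamma B .
\end{equation}
Altogether,
\begin{equation}\label{three}
U\geq\int t\,dt\left[-\sum_i\frac N{t(t+w_i+2)}+\Tr\Gamma\Sigma
-t\Tr\Gamma B^\dagger\Gamma B\right]-C .
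\end{equation}

The matrix $\cM$ is a sum of non negative contributions
$g_Ag_Bz^\dagger\{T^A,T^B\}z$ from the individual multiplets. That of
$\Phi$ does not mix $\fp$ with $\fk$, and equals
$\frac G2(X^\dagger X+XX^\dagger)$ on $\fp_\pm$. So $\Gamma_\fp$ is at
most $(t+\frac G2X^\dagger X)^{-1}$, and also at most
$(t+\frac G2XX^\dagger)^{-1}$. We use one bound on each side of $B$,
whose singular values are at most $G\sqrt{w_i}/t$. This gives
\begin{equation}
\int t^2dt\,\Tr\Gamma B^\dagger\Gamma B\leq
2N\sum_i\int_0^\infty\frac{G^2w_i\,dt}{(t+Gw_i/2)^2}\leq4GNN_c .
\end{equation}

The middle term of (\ref{three}) is non negative, and we keep only
$t\geq1$. In a basis of $\fp_\pm$ built from singular vectors of $X$,
the matrix $\Sigma$ is diagonal with entries at least $G/(t+2c+1)$. The
diagonal entries of $\cM=\omega^\dagger\omega$ in this basis are at
most $G(2c+w_i+\Tr H)$, and $\Gamma_{jj}\geq1/(t+\cM_{jj})$. With
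(\ref{cbound}) we obtain
\begin{equation}
\Tr\Gamma\Sigma\geq\sum_i\frac{2GN}{(t+\gamma_i)^2},\qquad
\gamma_i=C(1+w_i)(1+\Tr H).
\end{equation}
Performing the integrals in (\ref{three}) and subtracting the
divergence (\ref{UV}) yields (\ref{global}).

For $G<\frac12$ and any $s>0$, (\ref{global}) and (\ref{cbound}) show
that $\cV\to+\infty$ in every direction of the classical vacuum
manifold. Being continuous, $\cV$ attains its minimum on a compact set.
{\em For $g_f^2<h^2/2$ a susy breaking vacuum therefore exists for
every non zero $\sigma$.}

To see that the value $\frac12$ is sharp, we set $\rho=\tilde\rho=0$.
Then (\ref{dflat}) makes $X$ normal and $\theta=0$, so that
$U=N\sum_iU_1(|x_i|^2)$. In (\ref{Iw}) we put $M=G(1+w)$ and substitute
\begin{equation}
\nu=\frac1{1+w},\qquad t=\frac\tau\nu,\qquad q=\frac1{\tau+1},\qquad y=\frac1{\tau+G}.
\end{equation}
The integrand becomes
\begin{equation}\label{scaled}
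I_1=-\psi(\kappa)-2\log(1-\nu^2\lambda),
\end{equation}
with
\begin{equation}
\psi(\kappa)=\log\frac{(1+\kappa)^2}{1+2\kappa},\qquad
\kappa=\nu q+\nu^2(y-q)>0,\qquad\lambda=Gy^2\,\frac{1+\nu Gq}{1+\kappa}.
\end{equation}
Rescaling the cutoff produces a logarithm, by (\ref{UV}), and we find
\begin{equation}\label{U1}
U_1(w)=(1-2G)\log(1+w)+\int\tau\,d\tau\,\frac{I_1}{\nu^2},
\end{equation}
where the subtraction in the last integral is independent of $\nu$. As
$\nu\to0$ we have $I_1/\nu^2=2Gy^2-q^2+O(\nu q^3)$, uniformly in
$\tau$. The integral thus stays bounded, and for $G>\frac12$ the
potential falls without bound. The vacuum found under the condition
(\ref{main}) is then only a local minimum even of the one loop
potential.

The slice $\rho=\tilde\rho=0$ is the whole classical vacuum manifold if
the fundamentals are heavy, by which we mean that $\sigma$ is not loop
suppressed. In that case $U$ does not depend on $\sigma$. For
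$G_*<G<\frac12$, $U_1$ decreases at the origin and grows at infinity.
The vacuum then has $X\neq0$, and the approximate R-symmetry is
spontaneously broken. Similar windows are known for a gauged $U(1)$
\cite{DM,ISS2}.

For $G\geq1$ no minimum is left. In this case $y\leq q$, so
$\dot\kappa=\partial_\nu\kappa$ satisfies $\nu\dot\kappa\leq\kappa$ and
$\dot\kappa\leq q\leq Gq$. These inequalities imply
$Gq(1+\kappa)\geq\dot\kappa(1+\nu Gq)$, which says that $\lambda$ is
non decreasing in $\nu$. The same then holds for
$-\nu^{-2}\log(1-\nu^2\lambda)$. Further,
$\psi'/\kappa=2/[(1+\kappa)(1+2\kappa)]$ is decreasing, so
$0\leq\kappa\psi'\leq2\psi$ and hence $\nu\partial_\nu\psi\leq2\psi$.
Thus $I_1/\nu^2$ is non decreasing in $\nu$, and (\ref{U1}) gives
\begin{equation}
(1+w)\,U_1'(w)\leq1-2G<0\qquad\mbox{for all }w\geq0 .
\end{equation}
{\em With heavy fundamentals and $g_f\geq h$, gauging flavour removes
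every minimum of the one loop potential.}

\section{Supersymmetric Vacua and Life Time}

Non perturbative flavour effects shift the supersymmetric vacuum, and
\cite{Forste} asks whether this can shorten the life time when the two
gauge couplings are comparable. A standard holomorphy argument
\cite{ILS} gives the shift for all couplings. In terms of the
microscopic scales $\Lambda_c$ and $\Lambda_f$, define
\begin{equation}
S_c^{N_c}=\Lambda_c^{3N_c-N_f}m^{N_f},\qquad
S_f^{N_f}=\Lambda_f^{3N_f-N_c-k}m^{N_c}\sigma^k .
\end{equation}
Treat the parameters as background fields. Under the phase rotations of
$Q$, $\tilde Q$ and of $\rho$, $\tilde\rho$, the quantities $S_c$ and
$S_f$ are neutral, while $m$ and $\sigma$ carry independent charges. At
fixed $S_c$, $S_f$ the vacuum superpotential is therefore independent
of $m$ and $\sigma$. It can be evaluated when both masses are large,
where one has two decoupled pure gauge theories. There are $N_cN_f$
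vacua, with
\begin{equation}\label{exact}
W=N_cS_c+N_fS_f,\qquad
\langle\Tr Q\tilde Q\rangle=\frac{\partial W}{\partial m}
=\frac{N_fS_c}m\left(1+\frac{N_c}{N_f}\frac{S_f}{S_c}\right).
\end{equation}
So the higher order terms left undetermined in equation (34) of
\cite{Forste} vanish.\footnote{The first order shift in equation (33)
of \cite{Forste} depends on the scales in the same way as
(\ref{exact}), but has the coefficient $2N_c^2/N_f^2$ in place of
$N_c/N_f$.}

Put $\varepsilon^2=|m/\Lambda_c|$, so that
$\varepsilon\sim\mu/|\Lambda_c|$. The assumptions
$|\Lambda_f|<|\Lambda_c|$ and $|\sigma|\lesssim h\mu$ of \cite{Forste}
give
\begin{equation}
\left|\frac{S_f}{S_c}\right|\lesssim\varepsilon^{\,(2N_c+k)/N_f-2N_f/N_c}.
\end{equation}
By (\ref{range}), $(2N_c+k)/N_f>3>2N_f/N_c$. The shift is thus
suppressed by a positive power of $\varepsilon$, without any tuning of
the flavour coupling.

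For the life time we only give the usual estimates. Tunnelling to the
supersymmetric vacua has an action of order
$\varepsilon^{-4(N_c-2N)/N_c}$, as in \cite{ISS}. Tunnelling within the
classical vacuum manifold, for instance towards large $X$ when
$G>\frac12$, has an action proportional to $16\pi^2/h^4$ at fixed $G$
and $s$, by the scaling of (\ref{Veff}). Both are large in the regime
considered here.

\section{Conclusions}

Gauging flavour changes the susy breaking vacuum already at one loop.
With light fundamentals the ISS point is always unstable, but susy
breaking survives. The fundamentals condense according to (\ref{cond})
and (\ref{gap}), and the new vacuum is locally stable for any ratio of
couplings once (\ref{main}) holds. For $g_f^2/h^2<G_*\approx0.44$ this
vacuum joins the ISS point continuously at $s=s_*$. For
$g_f^2/h^2<\frac12$ some susy breaking vacuum exists for every non zero
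$\sigma$. For heavy fundamentals and $g_f\geq h$ there is none in the
region where the one loop potential applies.

That region requires fields small compared with $\Lambda_c$, and
logarithms small compared with the inverse loop factor. By (\ref{vev})
the first condition puts a lower limit on $|\sigma|$, which goes to
zero relative to $h\mu$ together with $\mu/\Lambda_c$. At exponentially
large $X$ the running of the couplings may turn a falling potential
around, as in \cite{Witten}. We have not shown that (\ref{cond}) is the
lowest minimum when $X$ and $\theta$ are unrestricted. Nor have we
classified all further local minima with $X\neq0$, or determined the
alignment of $\rho$ with $\tilde\rho$ inside $U(k)\times U(k)$. None of
these points affects the existence of the vacua described above.

\end{document}
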